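\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\curl}{curl}
\begin{document}

\title{Persistence of order in phase-imprinted vortex lattices of Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erasing a vortex from a rotating Bose--Einstein condensate creates lattice defects, and simulations show that the surrounding lattice stays ordered for several seconds. Here we prove that, in a periodic condensate with sufficiently small vortex cores, the order survives for all times under the Gross--Pitaevskii evolution. After one of $N$ vortices is erased, the Delaunay triangulation never contains more than $C\log N$ defects, and the orientational correlation function never falls below $1-C(\log N)^2/N$, up to distances comparable to the system size. Corresponding bounds hold for arbitrary patterns of erased vortices. Starting from the recently reported universal optimality of the triangular lattice, we obtain these results from a rigidity estimate that allows defects of every kind and has the optimal dependence on the energy.
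\end{abstract}

\maketitle

\section{Introduction}

Rotating Bose--Einstein condensates offer a clean setting in which to study two-dimensional crystals. Their vortices form large triangular lattices \cite{AboShaeer}, whose elastic modes \cite{Tkachenko,Coddington} and degree of disorder \cite{Rakonjac} can be measured directly. Since the condensate phase can be shaped optically \cite{Dobrek}, individual lattice sites can also be addressed.

O'Riordan and Busch \cite{OB} proposed to use phase imprinting to erase selected vortices. In their Gross--Pitaevskii simulations a single vacancy decays into a few $(5,7)$ dislocations, while the orientational correlations remain high over the several seconds simulated. Erasing a cluster of seven vortices disorders much of the lattice. Simulations cannot decide whether the order in the first case is permanent, and already four vortices can move chaotically after an imprint \cite{Zhang}. The stability theorems for vortex lattices do not decide it either, as they concern linearized dynamics or small perturbations \cite{Tkachenko,Sigal,Germain}.

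Much more has recently been learned about the static problem. The conjecture of Cohn and Kumar \cite{CK} that the triangular lattice minimizes all Gaussian energies is proved in the preprints \cite{UO}, and it implies minimality of the vortex interaction energy \cite{SS,PS}. Muratov and Simon \cite{MS} have announced a computer-assisted proof that, for points with a prescribed minimal separation, the excess energy bounds the number of defective Voronoi cells. They also obtain global rigidity when there are no such cells. Near the centrifugal limit of a harmonic trap, Di Fratta and Slastikov \cite{DFS} obtain a single crystal when the excess energy is much smaller than the energy of one cell. These global results do not apply after an erasure, which creates defects and supplies an energy that grows with the size of the lattice.

In this work we show that a vortex lattice keeps a single orientation, whatever defects it contains, as long as its excess energy is small compared to the square root of the number of vortices. We show that this scale is optimal, and we calculate the energy supplied by an erasure exactly. Together these results bound the two quantities monitored in Ref.~\cite{OB}, the defect count and the orientational correlation function, for all times.

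In Sec.~\ref{sec:model} we define the model and state the results that we take from the literature. Sec.~\ref{sec:main} contains our theorems and their proofs, and in Sec.~\ref{sec:out} we discuss their scope.

\section{Model}\label{sec:model}

We describe the bulk of a two-dimensional condensate in which the trap balances the centrifugal force. We identify the plane with $\mathbb{C}$ and write $\omega=e^{\ii\pi/3}$, $\Lambda=\mathbb{Z}+\omega\mathbb{Z}$ and $(x_1,x_2)^\perp=(-x_2,x_1)$. The periodic cell is $\T=\mathbb{C}/\sqrt N\Lambda$, where $N$ is a perfect square larger than a universal constant, so that $\T$ holds $N$ sites of $\Lambda$. Throughout, $C$ and $c$ are positive universal constants that may change from line to line.

With $\hbar$, the atomic mass and the bulk density set to one, a condensate with $M$ vortices per cell obeys, in its co-rotating frame,
\begin{equation}\label{gp}
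\ii\partial_t\Psi=-\tfrac12(\nabla-\ii A)^2\Psi+\frac{|\Psi|^2-1}{2\varepsilon^2}\Psi,\qquad A=\Omega x^\perp,\qquad \Omega=\frac{\pi M}{|\T|}.
\end{equation}
Here $\varepsilon$ is the healing length. For each period $\lambda$ we impose $\Psi(x+\lambda)=e^{\ii(\Omega\lambda^\perp\cdot x+c_\lambda)}\Psi(x)$ with a constant phase $c_\lambda$. The conserved energy is
\begin{equation}
E_\varepsilon(\Psi)=\int_\T \tfrac12|(\nabla-\ii A)\Psi|^2+\frac{(1-|\Psi|^2)^2}{4\varepsilon^2}.
\end{equation}
We locate the vortices through the vorticity
\begin{equation}
\mu=\frac{\curl\mathbf{j}+2\Omega}{2\pi},\qquad \mathbf{j}=\mathrm{Im}\,[\bar\Psi(\nabla-\ii A)\Psi],
\end{equation}
which has integral $M$. Vorticities are compared in the norm $\|\nu\|_\flat=\sup\{\int\varphi\,d\nu:|\varphi|\le1,\ |\nabla\varphi|\le1\}$, which is insensitive to very tight vortex--antivortex pairs.

Let $G$ be the periodic solution of $-\Delta G=2\pi(\delta_0-1/|\T|)$ with zero mean, so that $G=-\log|x|+G_0+o(1)$ near the origin. A set $X=\{x_1,\dots,x_M\}$ of distinct vortex positions has the interaction energy
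\begin{equation}\label{W}
W(X)=\pi\sum_{j\ne l}G(x_j-x_l)+\pi MG_0 .
\end{equation}
It is conserved by the point-vortex equations $\dot x_j=-\sum_{l\neq j}\nabla^\perp G(x_j-x_l)$. Writing $G$ as the time integral of the heat kernel, as in Ref.~\cite{PS}, gives
\begin{equation}
W(X)=\frac\pi2\int_0^\infty\Big[U_\alpha(X)+Me^{-\alpha}-\frac{\pi M^2}{\alpha|\T|}\Big]\frac{d\alpha}{\alpha},\qquad
U_\alpha(X)=\sum_{j}\sum_{y\ne x_j}e^{-\alpha|y-x_j|^2},
\end{equation}
where $y$ runs over the periodic extension of $X$. For the triangular lattice $a\Lambda$ this formula gives an energy per vortex $w(a)=w(1)+\pi\log a$. The lattice with the same density as $X$ has $a=\sqrt{N/M}$, and we define the excess energy as
\begin{equation}\label{excess}
\E(X)=W(X)-Mw(a)=\frac\pi2\int_0^\infty\Delta_\alpha(X)\frac{d\alpha}{\alpha},\qquad
\Delta_\alpha(X)=U_\alpha(X)-M\sum_{v\in\Lambda\setminus0}e^{-\alpha a^2|v|^2}.
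\end{equation}
It does not change when $X$ and $\T$ are rescaled together.

To measure order we use the diagnostics of Ref.~\cite{OB}. In a Delaunay triangulation of $X$, let vortex $j$ have $n_j$ neighbors, in the directions $\theta_{jl}$. The defect count and the orientational order parameter are
\begin{equation}
D(X)=\#\{j:n_j\ne6\},\qquad \zeta_j=\frac1{n_j}\sum_l e^{6\ii\theta_{jl}}.
\end{equation}
The correlation function $g_6(r)$ is the mean of $\zeta_j\bar\zeta_l$ over all ordered pairs whose distance lies in the bin $[r,r+3a)$, with $g_6=0$ for an empty bin. We always take $a\le r\le\sqrt N/3$.

Our proofs rely on the following three results.

\emph{(I) Universal optimality} \cite{UO}. For every periodic configuration and every $\alpha>0$ one has $\Delta_\alpha(X)\ge0$.

\emph{(II) Energy of vortex cores} \cite{BBH,JS,CJ,AP}. Let $F_\varepsilon(u;B)$ be the energy with $A=0$ in a disc $B$, and suppose that $F_\varepsilon(u_\varepsilon;B)=O(|\log\varepsilon|)$ as $\varepsilon\to0$. Along a subsequence, $\det\nabla u_\varepsilon$ converges to a finite sum $\pi\sum_jd_j\delta_{x_j}$ with nonzero integers $d_j$, in the norm dual to Lipschitz functions vanishing on $\partial B$. Whenever this convergence holds, one has for all small $r$
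\begin{equation}\label{core}
\liminf_{\varepsilon\to0}\Big[F_\varepsilon(u_\varepsilon;B_r(x_j))-\pi|d_j|\log\frac r\varepsilon\Big]\ge\gamma_j ,
\end{equation}
with $\gamma_j$ finite and independent of $r$. If $|d_j|=1$ one can take $\gamma_j$ equal to
\begin{equation}
\gamma=\lim_{R\to\infty}\big[F_1(fe^{\ii\theta};B_R)-\pi\log R\big],
\end{equation}
where $f$ is the radial profile of a single vortex \cite{Mironescu}. The density part of the core energy, $c_0=\int_{\mathbb{R}^2}[\frac12f'^2+\frac14(1-f^2)^2]$, is finite \cite{Herve}.

\emph{(III) The Bourgain--Brezis theorem} \cite{BB}. Every $h\in L^2(\T)$ with zero mean is the divergence of a periodic field $Z$ with $\|Z\|_\infty+\|\nabla Z\|_2\le C\|h\|_2$. The statement for a square cell carries over to $\T$ by a linear change of variables. It is scale invariant, so $C$ does not depend on $N$.

\section{Phase-imprinted defects}\label{sec:main}

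For a set $X$ of vortex positions, define the stream function $H_X$ and the phase $\Theta_X$ (modulo $2\pi$) by
\begin{equation}
H_X=\sum_jG(\,\cdot-x_j),\qquad \nabla\Theta_X=\frac{\pi\,\#X}{|\T|}x^\perp-\nabla^\perp H_X .
\end{equation}
We start from the lattice state $\rho\,e^{\ii\Theta_\Lambda}$ with $\rho=f(\mathrm{dist}(x,\Lambda)/\varepsilon)$. To erase a set $Y$ of $k$ sites, $1\le k\le N/2$, we multiply by $e^{-\ii\Theta_Y}$ and obtain
\begin{equation}\label{init}
\Psi(0)=\rho\,e^{\ii\Theta_{\Lambda\setminus Y}} .
\end{equation}
As in Ref.~\cite{OB}, the imprint leaves the density holes in place. There are now $M=N-k$ vortices per cell, and we evolve with Eq.~\eqref{gp} for this value of $M$. This amounts to lowering the trap frequency by the fraction $k/N$, which maintains the centrifugal balance. The energy available for creating disorder will be bounded by
\begin{equation}\label{K}
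K=\E(Y)+\frac\pi2\Big[k\log\frac Nk-M\log\frac NM\Big]+c_0k+1 .
\end{equation}

\begin{theorem}\label{dyn}
For every $N$ and $\delta>0$ there is $\varepsilon_0>0$ such that the following holds for $\varepsilon<\varepsilon_0$ and every $Y$. At each time $t$ there is a set $X(t)$ of $M$ distinct points with $\|\mu(t)-\sum_j\delta_{x_j(t)}\|_\flat\le\delta$, and
\begin{equation}\label{mainbound}
D(X(t))\le CK,\qquad g_6(r,t)\ge1-C\frac{K^2}{N}\quad\text{for all }r .
\end{equation}
The same bounds hold at all times for the point-vortex evolution starting from $\Lambda\setminus Y$.
\end{theorem}

For a single erased vortex $K=\frac\pi2\log N+O(1)$. The theorem rests on a static estimate, which makes no assumption on the separation of the vortices or on the type of defects.

\begin{theorem}\label{stat}
Every set $X$ of $M\ge N/2$ distinct points in $\T$ satisfies $D(X)\le C\E$, where $\E=\E(X)$. Moreover, there is a complex number $\zeta$ with $|\zeta|=1$ such that
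\begin{equation}\label{orient}
\sum_j\big(1-\mathrm{Re}\,\zeta_j\bar\zeta\big)\le C(\E+\E^2),\qquad 1-g_6(r)\le C\,\frac{\E+\E^2}{M}.
\end{equation}
\end{theorem}

We first calculate the energy of the imprint and relate it to the vortex positions at later times. We then prove the two parts of Theorem~\ref{stat}, deduce Theorem~\ref{dyn}, and finally show that the term $\E^2$ is optimal.

\subsection{Energy of erased vortices}

In the perfect lattice each site satisfies $\pi\sum_{l\ne j}G(x_j-x_l)+\pi G_0=w(1)$. Removing the terms of Eq.~\eqref{W} that involve $Y$ therefore gives
\begin{equation}\label{remove}
W(\Lambda\setminus Y)=(N-2k)\,w(1)+W(Y).
\end{equation}
Using $w(a)=w(1)+\pi\log a$ for both $Y$ and $\Lambda\setminus Y$, we find the exact relation
\begin{equation}\label{dual}
\E(\Lambda\setminus Y)=\E(Y)+\frac\pi2\Big[k\log\frac Nk-M\log\frac NM\Big].
\end{equation}

The Gross--Pitaevskii energy of the state \eqref{init} is
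\begin{equation}
\int_\T\Big[\tfrac12|\nabla\rho|^2+\frac{(1-\rho^2)^2}{4\varepsilon^2}\Big]+\frac12\int_\T\rho^2|\nabla H_{\Lambda\setminus Y}|^2 .
\end{equation}
The first integral tends to $Nc_0$ as $\varepsilon\to0$. In the second, we cut out discs of radius $r$ around the $M$ surviving vortices. By dominated convergence and Green's formula, the exterior contributes $\pi M\log(1/r)+W(\Lambda\setminus Y)$, up to an error that vanishes as $\varepsilon\to0$ and then $r\to0$. In each disc, $\nabla H_{\Lambda\setminus Y}$ differs from $-\nabla\log|x-x_j|$ by a bounded field. To the same accuracy the disc therefore contributes $\pi\int_0^{r/\varepsilon}f(s)^2ds/s=\pi\log(r/\varepsilon)+\gamma-c_0+o(1)$. With the reference energy
\begin{equation}
E^*_\varepsilon=M\big[\pi\log(1/\varepsilon)+\gamma+w(a)\big],
\end{equation}
the total is
\begin{equation}\label{upper}
E_\varepsilon(\Psi(0))=E_\varepsilon^*+\E(\Lambda\setminus Y)+c_0k+o(1)=E^*_\varepsilon+K-1+o(1).
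\end{equation}
The term $c_0k$ is the energy of the empty density holes, which can be released as sound.

\subsection{Vortex positions}

Sound can exchange energy with the vortices, so the point-vortex equations need not remain accurate at late times. The following lemma avoids using them. It adapts the standard lower bound for the core energy to a rotating periodic cell.

\begin{lemma}\label{cores}
Fix $N$, $M$, $K$ and $\delta>0$. If $\varepsilon$ is small enough, then every $\Psi$ with $E_\varepsilon(\Psi)\le E^*_\varepsilon+K$ satisfies $\|\mu-\sum_j\delta_{x_j}\|_\flat\le\delta$ for some set $X$ of $M$ distinct points with $\E(X)\le K$.
\end{lemma}

\emph{Proof.} It suffices to show that any sequence of such states with $\varepsilon\to0$ has a subsequence whose vorticity converges to $\sum_j\delta_{x_j}$ for such a set $X$. On any fixed disc $F_\varepsilon(\Psi)=O(|\log\varepsilon|)$ and $\|1-|\Psi|^2\|_2\to0$. Since
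\[
2\pi\mu=2\det\nabla\Psi+\curl[A(1-|\Psi|^2)],
\]
result (II) gives a subsequence with $\mu\to\sum_{j=1}^{M'}d_j\delta_{x_j}$ on $\T$, where the $x_j$ are distinct and $\sum_jd_j=M$.

In $B_r(x_j)$ put $u=\Psi e^{-\ii A(x_j)\cdot x}$. This leaves $\mu$ unchanged and replaces $A$ by $\nabla^\perp q$, where $q=\frac\Omega2(|x-x_j|^2-r^2)$. Expanding the square and integrating by parts shows that the energy in the disc is at least $F_\varepsilon(u;B_r)+2\int q\det\nabla u$. The last term tends to $-\pi d_j\Omega r^2$. Hence Eq.~\eqref{core} also holds for $E_\varepsilon$, up to $O(r^2)$. Comparing the coefficients of $\log(1/\varepsilon)$ gives $\sum_j|d_j|\le M$, so all $d_j$ are positive.

Now let $H=\sum_jd_jG(\,\cdot-x_j)$, which equals $-d_j\log|x-x_j|+h_j+o(1)$ near $x_j$ for a constant $h_j$. For large $b$, the set $\{H>b\}$ contains disjoint discs $B_{r_j}(x_j)$ with $d_j\log r_j=h_j-b+o(1)$. Put $H_b=\min(H,b)$ and $\mathbf{v}=-\nabla^\perp H_b$, which vanishes in these discs. Outside them we use
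\[
\tfrac12|(\nabla-\ii A)\Psi|^2\ge\mathbf{j}\cdot\mathbf{v}-\tfrac12|\Psi|^2|\mathbf{v}|^2 .
\]
As $\varepsilon\to0$,
\[
\int\mathbf{j}\cdot\mathbf{v}=\int H_b\,(2\pi\mu-2\Omega)\ \longrightarrow\ 2\pi Mb-2\Omega\int H_b=\int|\mathbf{v}|^2 .
\]
Because $\int H_b\le\int H=0$, the limiting energy outside the discs is at least $\pi Mb$. Adding the discs gives, as $b\to\infty$,
\begin{equation}
\liminf_{\varepsilon\to0}\big[E_\varepsilon-\pi M\log(1/\varepsilon)\big]\ge\pi(M-M')\,b+\sum_j(\pi h_j+\gamma_j)-o(1).
\end{equation}
The left side is bounded above, so $M'=M$ and all $d_j=1$. The sum then equals $W(X)+M\gamma$, which gives $\E(X)\le K$. $\square$

\subsection{Defect count}

In this subsection and the next we rescale lengths so that $a=1$ and $|\T|=\sqrt3M/2$. Two vortices form a \emph{bond} if their distance $r$ is less than $r_c=2/\sqrt3$, and we write $s=r-1$ for its strain. Let $N_b$ be the number of bonds, and let $V$ be the area not covered by the discs of radius $r_c/2$ around the vortices. We measure the distortion by
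\begin{equation}
Q=\sum_{\rm bonds}s^2+\max(3M-N_b,0)+V .
\end{equation}
Our aim is to show that $D\le CQ$ and $Q\le C\E$.

\emph{Counting bonds.} Let $N_s\le100Q$ be the number of bonds shorter than $0.9$, and call their endpoints \emph{crowded}. Bonds between uncrowded vortices cannot cross. Indeed, they would be the diagonals of a convex quadrilateral, and its largest angle would face a diagonal of length at least $0.9\sqrt2>r_c$. By Euler's formula on the torus there are at most $3M$ such bonds.

To count the others, divide $\T$ into equal rhombi with diameter between $0.4$ and $0.8$. If rhombus $i$ holds $m_i$ crowded vortices, it holds at most $m_i+1$ vortices in total. Any two vortices in one rhombus form a short bond, so $\sum_im_i^2\le6N_s$. Summing $m_i(m_{i'}+1)$ over nearby rhombi shows that at most $CN_s$ bonds have a crowded endpoint. Thus
\begin{equation}\label{euler}
N_b\le3M+CN_s .
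\end{equation}

\emph{Regular vortices.} Call a vortex \emph{unstrained} if every bond with an endpoint within distance 2 of it has $|s|\le0.01$. The bonds of such a vortex make angles of at least $58.6^\circ$, so there are at most six. Call it \emph{regular} if there are exactly six.

At a regular vortex consecutive bonds make angles of at most $67^\circ$. Consecutive neighbors are then less than $1.12$ apart, and hence bonded. The vortex is therefore surrounded by six triangles with sides in $[0.99,1.01]$ and circumradii below $0.59$. Any other vortex is at least $0.99$ from all six neighbors, and thus more than $1.5$ from the center. The six triangles are consequently Delaunay triangles, and $n_j=6$.

At most $CQ$ bonds have $|s|>0.01$, and a disc of radius 2 holds a bounded number of uncrowded vortices. So at most $CQ$ vortices fail to be unstrained, and they carry at most $CQ$ bonds. The sum over all vortices of six minus the number of bonds is $2(3M-N_b)\le2Q$. Hence at most $CQ$ unstrained vortices have fewer than six bonds. We conclude that
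\begin{equation}\label{irr}
D\le\#\{\text{irregular vortices}\}\le CQ,\qquad \#\{\text{bonds at irregular vortices}\}\le CQ .
\end{equation}

It remains to bound $Q$. We do this for a steep Gaussian, where nearest neighbors dominate. Absorbing the distant pairs into the nearest-neighbor energy is the strategy of Theil's crystallization proof \cite{Theil}, and the area bound used below is classical in the theory of disc packings \cite{FT}.

\begin{lemma}\label{gauss}
There is a universal $\alpha_0$ such that $\Delta_\alpha(X)\ge e^{-\alpha}Q$ for all $\alpha\ge\alpha_0$.
\end{lemma}

\emph{Proof. Step 1: bonded pairs.} Let $\mathcal{A}(r)$ be the overlap area of two discs of radius $r_c/2$ at distance $r$. Then $\mathcal{A}'(r)=-\sqrt{r_c^2-r^2}$ and $3\mathcal{A}(1)=\pi/3-\sqrt3/2$. Inclusion--exclusion gives $|\T|-V\ge\pi M/3-\sum\mathcal{A}(r)$, that is,
\[
\sum_{\rm bonds}\mathcal{A}(r)\ge3M\mathcal{A}(1)+V .
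\]
Since $\mathcal{A}''$ is increasing, the quotient $\{\sqrt3[\mathcal{A}(r)-\mathcal{A}(1)]+s\}/s^2$ is largest at $r=r_c$, where it equals $2.09\ldots<3$. With $\kappa=\sqrt3\mathcal{A}(1)>0$ we obtain
\begin{equation}\label{area}
\sum_{\rm bonds}s\le3\sum_{\rm bonds}s^2-\kappa(3M-N_b)-\sqrt3V .
\end{equation}
By Eq.~\eqref{euler}, this implies in particular that $\sum s\le CQ$.

Next put $y=\alpha(2s+s^2)$, where $-1\le s\le1/6$ and $\alpha\ge32$. For $s\ge0$ we have
\[
e^{-y}-1+y\ge\frac{y^2}{2+y}\ge\frac{2\alpha^2s^2}{1+\alpha s}\ge8\alpha s^2 .
\]
For $s<0$ we have $e^{-y}-1+y\ge\alpha^2s^2/2\ge8\alpha s^2+\alpha^2s^2/4$. Every bond therefore satisfies
\[
e^{-\alpha(r^2-1)}\ge1-2\alpha s+7\alpha s^2+\frac{\alpha^2}{400}\,\mathbf{1}_{r<0.9} .
\]
Summing over the bonds and using Eq.~\eqref{area} gives
\begin{equation}\label{near}
\sum_{\rm bonds}e^{-\alpha(r^2-1)}-3M\ge(2\kappa\alpha-1)(3M-N_b)+2\sqrt3\,\alpha V+\alpha\sum_{\rm bonds} s^2+\frac{\alpha^2N_s}{400}\ge Q .
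\end{equation}
The last inequality holds for large $\alpha$, because by Eq.~\eqref{euler} the term with $\alpha^2N_s$ compensates a negative value of $3M-N_b$.

\emph{Step 2: walks along the lattice.} Consider the $2N_b\ge6M-2Q$ directed bonds $d$, with edge vectors $e(d)\in\mathbb{C}$ and directions $\theta(d)$. Let $\mathsf{I}d$ be the reversed bond. Let $\mathsf{R}d$ be the next bond counterclockwise at the same origin, with ties ordered arbitrarily. Both maps are permutations of the directed bonds, whatever defects are present.

If $d$ starts at a regular vortex, let $\ell(d)=\log|e(d)|$, let $\pi/3+\beta(d)$ be the angle from $d$ to $\mathsf{R}d$, and put $\tau(d)=|\ell(d)|+|\beta(d)|$. Otherwise put $\ell=\beta=0$ and $\tau=1$. Then
\begin{equation}\label{sums}
\sum_d\beta(d)=0,\qquad\sum_d\ell(d)\le CQ,\qquad\sum_d\tau(d)^2\le CQ .
\end{equation}
The first relation holds because the six angles at a regular vortex add up to $2\pi$. The second follows from $\log r\le s$ and Eqs.~\eqref{irr} and \eqref{area}. The third follows from the law of cosines and Eq.~\eqref{irr}.

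Each vector of $\Lambda$ longer than 1 can be written uniquely as $\omega^hv$, with $0\le h\le5$ and
\[
v=m_1+m_2\omega,\qquad m_1\ge1,\quad m_2\ge0,\quad m=m_1+m_2\ge2 .
\]
Given $v$ and $d$, define a walk of $m$ steps by $d_1=d$ and $d_{i+1}=\mathsf{R}^3\mathsf{I}d_i$, except that $d_{m_1+1}=\mathsf{R}^4\mathsf{I}d_{m_1}$. In a perfect lattice it runs straight for $m_1$ steps, turns left by $\pi/3$, and continues for $m_2$ steps. Its displacement is $\xi_v(d)=\sum_ie(d_i)$.

Let $T_v(d)$ be the sum of $\tau$ over the list of $12m$ entries $\mathsf{R}^hd_i$ and $\mathsf{R}^h\mathsf{I}d_i$, with $0\le h\le5$ and $1\le i\le m$. Each entry is a fixed permutation applied to $d$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{Tv}
\sum_dT_v(d)^2\le Cm^2Q .
\end{equation}
Call $(d,v)$ \emph{admissible} if $T_v(d)\le1/(20m)$. The walk then visits only regular vortices, and
\[
e(d_i)=e^{\ii\theta(d)}\,\omega_i\,e^{z_i},\qquad z_i=\ell(d_i)+\ii\Gamma_i(d).
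\]
Here $\omega_i=1$ for $i\le m_1$ and $\omega_i=\omega$ otherwise, and $\Gamma_i$ is the sum of $\beta$ over the entries rotated through before step $i$. We use the same expression to define $z_i$ for inadmissible pairs, so that $|z_i|\le T_v(d)$ always. For admissible pairs,
\[
|\xi_v(d)|^2=|v|^2+L_v(d)+O(m^2T_v^2),\qquad L_v(d)=2\,\mathrm{Re}\sum_i\bar v\,\omega_iz_i .
\]
Summing the linear term over \emph{all} $d$, and using the permutation property with Eq.~\eqref{sums}, gives
\[
\sum_dL_v(d)=2|v|^2\sum_d\ell(d)\le Cm^2Q .
\]
By Eq.~\eqref{Tv}, at most $Cm^4Q$ bonds $d$ are inadmissible for a given $v$. For these $|L_v|\le2m^2T_v\le40m^3T_v^2$, so they contribute at most $Cm^5Q$ in absolute value to the last sum. Convexity of the exponential now yields
\begin{equation}\label{far}
\sum_{d\ {\rm admissible}}e^{-\alpha|\xi_v(d)|^2}\ge e^{-\alpha|v|^2}\big(6M-C\alpha m^5Q\big).
\end{equation}

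\emph{Step 3: summation.} We check that no pair of vortices is counted twice. Fix a bond $d_0$ at a regular vortex and let $d=\mathsf{R}^hd_0$. The list defining $T_v(d)$ contains all six bonds at this vortex, so an admissible pair satisfies
\[
|e^{-\ii\theta(d_0)}\xi_v(d)-\omega^hv|\le3mT_v(d)\le0.15 .
\]
Different admissible walks from one vortex therefore end at different points of the periodic configuration, all further away than $r_c$. We may thus add Eq.~\eqref{near}, multiplied by $2e^{-\alpha}$, to Eq.~\eqref{far} summed over $v$, and discard the remaining positive terms of $U_\alpha$. Since $|v|^2\ge3m^2/4\ge3$, the result is
\[
\Delta_\alpha\ge(2e^{-\alpha}-C\alpha e^{-3\alpha})\,Q ,
\]
which proves the lemma. $\square$

We now insert Lemma~\ref{gauss} into Eq.~\eqref{excess} for $\alpha\ge\alpha_0$, and use (I) for $\alpha<\alpha_0$. This gives
\begin{equation}\label{QE}
Q\le C\E(X),
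\end{equation}
and with Eq.~\eqref{irr} it proves the first statement of Theorem~\ref{stat}.

\subsection{Orientational correlations}

Eq.~\eqref{QE} shows that most neighborhoods are nearly hexagonal, but does not yet compare the orientations of distant ones. For this we show that the sixfold order parameter is almost holomorphic and also almost antiholomorphic, which forces it to be almost constant.

Let $\mathcal{T}$ be the set of Delaunay triangles with at least one regular vertex. They cover the discs of radius $r_c/2$ around all regular vortices, so the area they leave uncovered is at most $V+CQ\le CQ$. A side that belongs to only one triangle of $\mathcal{T}$ is a bond between irregular vortices, and there are at most $CQ$ of these.

For $T\in\mathcal{T}$ let $e_1,e_2,e_3\in\mathbb{C}$ be its sides, taken counterclockwise, and let $\eta_T=\sum_i\big||e_i|-1\big|$. Then $\sum_T\eta_T^2\le CQ$ and $e_i=\omega^{2(i-1)}e_1/|e_1|+O(\eta_T)$. We define a field of unit modulus by $\psi=(e_1/|e_1|)^6$ on each $T$ and $\psi=1$ elsewhere.

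Put $\sigma_2=e_1e_2+e_2e_3+e_3e_1$ and $\sigma_3=e_1e_2e_3$. Because $e_1+e_2+e_3=0$, Newton's formulas give
\begin{equation}\label{cauchy}
\sum_ie_i^{7}=7\sigma_3\sigma_2^2,\qquad\sum_ie_i^{-5}=\frac{\sigma_2^2\,(\sigma_2^3+5\sigma_3^2)}{\sigma_3^5},
\end{equation}
the first of which is a classical identity of Cauchy. An equilateral triangle has $\sigma_2=0$, so $\sigma_2=O(\eta_T)$ and both sums are of \emph{second} order in the strain. On $T$ we can therefore write
\begin{equation}
e_i^7=\psi\,e_i+p_i,\qquad p_i=O(\eta_T),\qquad\sum_ip_i=O(\eta_T^2).
\end{equation}

Let $\varphi$ be a smooth periodic function, with mean $\varphi_i$ on side $i$ and mean $\varphi_T$ on $T$. Stokes' theorem gives $\sum_ie_i\varphi_i=\oint_{\partial T}\varphi\,dz=2\ii\int_T\partial_{\bar z}\varphi$. The trace and Poincar\'e inequalities give $|\varphi_i-\varphi_T|\le C\|\nabla\varphi\|_{L^2(T)}$. Hence
\begin{equation}
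\sum_ie_i^7\varphi_i=2\ii\int_T\psi\,\partial_{\bar z}\varphi+O\big(\eta_T\|\nabla\varphi\|_{L^2(T)}+\eta_T^2\|\varphi\|_\infty\big).
\end{equation}
We sum this over $\mathcal{T}$. Since $e^7$ changes sign when a side is reversed, shared sides cancel on the left, and the remaining ones contribute $O(Q\|\varphi\|_\infty)$. Extending the integral to the uncovered region costs $O(\sqrt Q\|\nabla\varphi\|_2)$. It follows that
\begin{equation}\label{weak}
\Big|\int_\T\psi\,\partial_{\bar z}\varphi\Big|\le C\big(\sqrt Q\,\|\nabla\varphi\|_2+Q\,\|\varphi\|_\infty\big).
\end{equation}
The same argument with $e_i^{-5}=\bar\psi\,e_i+O(\eta_T)$ gives Eq.~\eqref{weak} for $\bar\psi$. After complex conjugation this is the same bound for $\int\psi\,\partial_z\varphi$. The bound therefore holds for both components of $\int\psi\nabla\varphi$, and by mollification for all bounded $\varphi$ with $\nabla\varphi\in L^2$.

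Let $\langle\psi\rangle$ be the mean of $\psi$. By (III), applied to real and imaginary parts, the complex conjugate of $\psi-\langle\psi\rangle$ equals $\mathrm{div}\,Z$ for a suitable field $Z$. Then
\begin{equation}
\|\psi-\langle\psi\rangle\|_2^2=\int_\T\psi\,\mathrm{div}\,Z\le C(\sqrt Q+Q)\,\|\psi-\langle\psi\rangle\|_2 .
\end{equation}
Let $\zeta$ be a point of the unit circle closest to $\langle\psi\rangle$. As $|\psi|=1$, we have $|\psi-\zeta|\le2|\psi-\langle\psi\rangle|$, and so $\|\psi-\zeta\|_2^2\le C(Q+Q^2)$.

We now return to the individual vortices and set
\[
u_j=1-\mathrm{Re}\,\zeta_j\bar\zeta=\frac1{2n_j}\sum_l|e^{6\ii\theta_{jl}}-\zeta|^2 .
\]
Each bond of a regular vortex is a side of some $T\in\mathcal{T}$, on which $e^{6\ii\theta_{jl}}=\psi+O(\eta_T)$. Each irregular vortex has $u_j\le2$. Thus
\begin{equation}\label{uj}
\sum_ju_j\le C(Q+Q^2).
\end{equation}

For the correlation function, note that $1-\mathrm{Re}\,\zeta_j\bar\zeta_l\le2(u_j+u_l)$. Each vortex has at most $Cr$ uncrowded partners in the bin $[r,r+3)$, and at most $CQ$ vortices are crowded. There are therefore at most $C(rQ+Q^2)$ pairs with a crowded member. By Eq.~\eqref{uj}, the sum of $1-\mathrm{Re}\,\zeta_j\bar\zeta_l$ over the whole bin is at most $Cr(Q+Q^2)$.

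Finally we count the pairs in the bin. We may assume $V\le|\T|/4$, since otherwise $Q\ge cM$ and the claim is trivial. The pairs of points that are both covered by the discs of radius $r_c/2$, and whose distance lies in $[r+1.2,r+1.8]$, then have measure at least $cMr$. Each such pair lies in two discs whose centers form a pair in the bin, so the bin holds at least $cMr$ pairs. Hence $1-g_6(r)\le C(Q+Q^2)/M$. With Eq.~\eqref{QE} this completes the proof of Theorem~\ref{stat}. $\square$

\subsection{Lattice dynamics}

We can now prove Theorem~\ref{dyn}. For small $\varepsilon$, Eq.~\eqref{upper} and energy conservation give $E_\varepsilon(\Psi(t))\le E_\varepsilon^*+K$ at all times. The threshold in Lemma~\ref{cores} depends on this energy bound and not on the state, so it does not depend on $t$. It can be taken the same for the finitely many sets $Y$. The lemma provides $X(t)$ with $\E(X(t))\le K$, and Theorem~\ref{stat} gives Eq.~\eqref{mainbound}, since $K\ge1$ and $M\ge N/2$. For point vortices, $\E(X(t))=\E(\Lambda\setminus Y)\le K$ by Eq.~\eqref{dual}. This also excludes collisions, and Theorem~\ref{stat} applies directly. $\square$

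Only the inequality $E_\varepsilon(\Psi(t))\le E_\varepsilon(\Psi(0))$ was used, so the theorem also covers damped evolutions. Imperfections of the initial state or of the imprint that add an energy $K'$ simply replace $K$ by $K+K'$.

Let us evaluate the bounds for three types of imprint. A single erased vortex and its periodic images form a triangular lattice, so $\E(Y)=0$ and, at all times,
\begin{equation}
D\le C\log N,\qquad g_6(r,t)\ge1-C\frac{(\log N)^2}{N}.
\end{equation}

If $Y$ is a triangular sublattice with $k$ sites, then again $\E(Y)=0$ and $K\le Ck\log(N/k)$. As $N\to\infty$, the fraction of defects tends to zero uniformly in time whenever $k=o(N)$. The correlations tend uniformly to one whenever $k=o(\sqrt N/\log N)$. The defect bound is optimal up to the logarithm, because any triangulation of an isolated hexagonal vacancy contains at least two fivefold vortices at $t=0$.

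For an arbitrary pattern, scaling gives $G(x)=\log(\sqrt N/|x|)+O(1)$ and $G_0=\log\sqrt N+O(1)$. The $i$th closest site to a given one lies at a distance of at least $c\sqrt i$. Eq.~\eqref{remove} then yields
\begin{equation}
K\le\frac\pi2k^2\log\frac Nk+Ck^2 .
\end{equation}
Long-range orientational order therefore survives the erasure of \emph{any} $k=o(N^{1/4}/\sqrt{\log N})$ vortices. For fixed $k$, the same formulas give $K\simeq\frac\pi2k^2\log N$ for a compact cluster and $K\simeq\frac\pi2k\log N$ for vortices at distances of order $\sqrt N$. The energies for one vortex, two distant vortices and a cluster of seven are thus asymptotically in the ratio $1:2:49$. This is consistent with the much stronger disorder found for the cluster in Ref.~\cite{OB}.

\subsection{Rotated grains}

To see that the term $\E^2$ in Eq.~\eqref{orient} is optimal, we construct a rotated grain from the familiar coincidence lattice of index seven. Let $M=N$, with $\sqrt N$ divisible by 7, and let $P=\{0,1,\omega,\dots,\omega^5\}$ be a vortex with its six neighbors. The set $P$ is a complete system of residues modulo both $2+\omega$ and $2+\bar\omega$. With $e^{\ii\phi}=(2+\omega)/(2+\bar\omega)$, so that $\phi\approx38.2^\circ$, we therefore have
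\begin{equation}
\Lambda=(2+\omega)\Lambda+P,\qquad e^{\ii\phi}\Lambda=(2+\omega)\Lambda+e^{\ii\phi}P .
\end{equation}
Rotating every cluster about its own center thus rotates the whole lattice. The centers are $\sqrt7>2$ apart, so different clusters never touch.

Now rotate only the clusters whose centers belong to a set $\mathcal{G}$. Since $W$ is a pair energy, translation invariance gives
\[
\E=h\,\#\mathcal{G}+\sum_{x\ne x'\in\mathcal{G}}J(x-x'),\qquad J(x-x')=\pi\iint G(y-y')\,d\nu_x(y)\,d\nu_{x'}(y').
\]
Here $h$ is a constant, and $\nu_x$ is the difference between the rotated and the original cluster at $x$. The excess vanishes when all clusters are rotated. This fixes $h$ and leaves
\begin{equation}
\E=-\sum_{x\in\mathcal{G},\ x'\notin\mathcal{G}}J(x-x').
\end{equation}
By sixfold symmetry all moments of $\nu_x$ up to order five vanish. As $|\nabla^mG(x)|\le C_m|x|^{-m}$ for $m\ge1$, it follows that $|J(x)|\le C|x|^{-12}$.

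If $\mathcal{G}$ consists of the centers in a disc of radius $R$, with $C\le R\le\sqrt N/4$, then $\E\le CR$. Away from the rim, $\zeta_j=e^{6\ii\phi}\ne1$ inside the disc and $\zeta_j=1$ outside. Hence $\sum_j(1-\mathrm{Re}\,\zeta_j\bar\zeta)\ge cR^2$ for every $\zeta$. The quadratic growth in Eq.~\eqref{orient} is therefore attained, and an excess energy of order $\sqrt N$ suffices for a macroscopic second grain.

\section{Discussion and outlook}\label{sec:out}

We have shown that the order of a large vortex lattice survives the erasure of a limited number of vortices for all times. The number of defects is bounded by the energy of the imprint, and the loss of orientational correlations by its square divided by the number of vortices. In particular, neither chaotic vortex motion nor the emitted sound can turn a single vacancy into a polycrystal or a vortex liquid. This extends the finite-time numerical observations of O'Riordan and Busch \cite{OB} to unlimited times and arbitrary patterns, with an explicit dependence on the system size.

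The static estimate also goes beyond the recent rigidity results. A linear bound on the defect count was first announced by Muratov and Simon \cite{MS}, and our different proof removes their separation hypothesis. The main addition is Eq.~\eqref{orient}, which controls the global orientation up to the optimal energy scale $\sqrt N$. The single-crystal statements of Refs.~\cite{MS,DFS} control positions as well, but concern lattices without defects. The Bourgain--Brezis theorem has been used before in the continuum theory of dislocations \cite{GLP,MSZ,CG}, and rigidity estimates for incompatible fields have been applied to orientational order in model crystals \cite{Aumann}. Those estimates start from a single-valued strain field. The identities \eqref{cauchy} act directly on the sixfold order parameter, so isolated five- and sevenfold defects need no separate treatment.

Several limitations should be noted. Result (I) is so far available only in recent preprints. It enters our proofs through Eq.~\eqref{QE} alone, but both theorems depend on it. We have treated a periodic bulk with small cores, whereas Ref.~\cite{OB} simulated a finite trapped cloud with cores comparable to the lattice spacing. We have not evaluated the constants, and $\varepsilon_0$ depends on $N$ in a way that our argument does not quantify. The bounds are therefore not numerical predictions for those simulations. They also do not say where the defects are, and they do not cover the imprinting of an antivortex, whose excess energy diverges as $\varepsilon\to0$.

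It would be interesting to make $\varepsilon_0$ independent of $N$ and to include the edge of the cloud. Another open question is whether an imprint with $K$ of order $\sqrt N$ actually nucleates a second grain, as its energy would allow.

\end{document}
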